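# Optimal trajectories of integral cycles with bounded mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rindler's Equality Theorem identifies the Lipschitz deformation distance between integral cycles with their flat distance. It is an equality of infima and does not control the mass of the intermediate cycles. We prove that in every bounded Lipschitz domain the infimum is attained, by a trajectory whose intermediate cycles have mass bounded linearly by the data and are transported by a velocity field. In convex domains the constant is independent of the ambient dimension. For general anisotropic dissipations, we show that the same statement for $k$-cycles in $\mathbb R^d$, $k\ge1$, holds if and only if $k\ge d-2$. This range includes dislocation lines in $\mathbb R^3$.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain, $K=\overline\Omega$, $1\le k\le d-1$, and $m=k+1$. We write $\mathrm I_k(K)$ for the integral $k$-currents supported in $K$, and $\mathbf p(t,x)=x$.

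Let $T_0,T_1\in \mathrm I_k(K)$ be cycles. A *trajectory* from $T_0$ to $T_1$ is a current $S\in \mathrm I_m([0,1]\times K)$ with $\partial S=\delta_1\times T_1-\delta_0\times T_0$. Its projected time slices are denoted by $S(t)$, and its variation is
$$\operatorname{Var}(S;I)=\int_{I\times\mathbb R^d}|\mathbf p\vec S|\,d\|S\|,\qquad \operatorname{Var}(S)=\operatorname{Var}(S;[0,1]).$$
Following [10], $S$ is *Lipschitz* if $t\mapsto\operatorname{Var}(S;[0,t])$ is Lipschitz, $\|S\|(\{0,1\}\times\mathbb R^d)=0$, and $\operatorname{ess\,sup}_t\mathbf M(S(t))<\infty$. Set
$$\operatorname{dist}_{\rm Lip}(T_0,T_1)=\inf_{S\text{ Lipschitz}}\operatorname{Var}(S),\qquad \mathbb F(Z)=\inf\{\mathbf M(Q):Q\in \mathrm I_m(K),\ \partial Q=Z\}.$$

A *dissipation potential* is a lower semicontinuous function $\psi:K\times\bigwedge_m\mathbb R^d\to[0,\infty)$ that is convex and positively 1-homogeneous in $\xi$ and satisfies $\Lambda^{-1}|\xi|\le\psi(x,\xi)\le\Lambda|\xi|$. Such integrands model the anisotropy and distortion of a crystal [10, 11]. Put
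$$\mathbf M_\psi(Q)=\int\psi(x,\vec Q)\,d\|Q\|,\qquad \operatorname{Var}_\psi(S;I)=\int_{I\times\mathbb R^d}\psi(x,\mathbf p\vec S)\,d\|S\|,$$
and define $\mathbb F_\psi$ using $\mathbf M_\psi$. When finite, $\mathbb F_\psi$ is attained, by Federer–Fleming compactness and Reshetnyak's lower semicontinuity theorem. By Jensen's inequality, every trajectory satisfies
$$\operatorname{Var}_\psi(S)\ge\mathbf M_\psi(\mathbf p_*S)\ge\mathbb F_\psi(T_1-T_0).$$

### Previous results

* Rindler's Equality Theorem [10, Theorem 5.4] states that $\operatorname{dist}_{\rm Lip}(T_0,T_1)=\mathbb F(T_1-T_0)$. The introduction of [10] also asserts that a minimizer exists. However, the proof produces a minimizing sequence with no uniform bound on the slice masses, so the compactness theorem of [10] does not apply.
* Bonicatto, Rindler and Turnbull [4] observed that this proof needs a $C^1$ boundary, and they proved the equality for $C^0$ domains. They call the lack of control on the slice masses "a major disadvantage" of the theorem.
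* The connectivity theorems of [10, Theorem 5.1] and [4] do control slice masses. They apply along a subsequence of a weakly convergent sequence, and they give variation tending to zero rather than optimal variation.
* By [5], a normal trajectory can be replaced by a Lipschitz one with an $\varepsilon$-loss in variation, again without a uniform bound on the slice masses.
* Bonicatto, Del Nin and Rindler [3] showed that a Lipschitz trajectory need not be transported by any velocity field.

### New results

We obtain optimal variation, a mass bound and a velocity field simultaneously. We assume $T_0\neq T_1$ throughout.

**Definition.** Let $Q\in \mathrm I_m(K)$ with $\partial Q=T_1-T_0$. A *sweep* of $Q$ is a Lipschitz trajectory $S$ from $T_0$ to $T_1$, together with a Borel function $\tau:\mathbb R^d\to[0,1]$, with the following properties.

* **(S1)** For every $t$, the current $Q_t=Q\llcorner\{\tau<t\}$ is integral and $\mathbf M(Q_t)=t\,\mathbf M(Q)$. The cycle $T_t:=T_0+\partial Q_t$ equals $S(t)$ for a.e. $t$.
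* **(S2)** $\operatorname{Var}_\psi(S;I)=\mathbf M_\psi(Q\llcorner\{\tau\in I\})$ for every interval $I$ and every dissipation potential $\psi$.
* **(S3)** There is a Borel vector field $b_t(x)$, with $\int|b_t|\,d\|T_t\|=\mathbf M(Q)$ for a.e. $t$, such that the geometric transport equation $\frac{d}{dt}T_t=\partial(b_t\wedge T_t)$ holds in the sense of distributions.

**Theorem 1.** There is $C=C(\Omega,k)$ with the following property. If $T_0,T_1\in\mathrm I_k(K)$ are cycles with $\mathbb F(T_1-T_0)<\infty$, then every mass-minimizing filling $Q\in\mathrm I_m(K)$ of $T_1-T_0$ has a sweep $S$ such that, for all $t\in[0,1]$ and $i=0,1$,
$$\mathbf M(T_t-T_i)\le C\,\mathbf M(T_1-T_0),\qquad \mathbf M(T_t)\le C\big(\mathbf M(T_0)+\mathbf M(T_1)\big).\tag{1.1}$$
In particular $\operatorname{Var}(S)=\mathbb F(T_1-T_0)$, so $\operatorname{dist}_{\rm Lip}$ is attained. If $\Omega$ is convex, one can take
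$$C=1+10^4/\sqrt k .$$

Taking $t=1$, $i=0$ shows that $C\ge1$ is necessary. Thus the convex constant is asymptotically optimal as $k\to\infty$.

**Theorem 2.**

(a) If $k\ge d-2$, then for every dissipation potential $\psi$, every $\mathbf M_\psi$-minimizing filling of $T_1-T_0$ has a sweep $S$ satisfying (1.1) with $C=C(\Omega,\Lambda)$. In particular $\operatorname{Var}_\psi(S)=\mathbb F_\psi(T_1-T_0)$.

(b) If $1\le k\le d-3$, then in every $\Omega$ there are a dissipation potential $\psi$ and cycles $T_0,T_1$ such that the infimum of $\operatorname{Var}_\psi$ over Lipschitz trajectories equals $\mathbb F_\psi(T_1-T_0)<\infty$ but is not attained. Each $\psi(x,\cdot)$ is a norm. For $k=1$, $\psi$ can be taken Lipschitz in $x$.

Theorem 1 has two immediate consequences.

* If cycles $T_j\in\mathrm I_k(K)$ of bounded mass converge weakly to $T$, then $\mathbb F(T-T_j)\to0$ [10, Lemma 5.2]. Hence the integral connectivity theorem holds for all large $j$, with optimal variation.
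* Every compactly supported integral $k$-cycle $T$ in $\mathbb R^d$ is contracted to $0$ by a Lipschitz trajectory with $\operatorname{Var}(S)\le\gamma_k\mathbf M(T)^{(k+1)/k}$ and $\mathbf M(S(t))\le(1+10^4/\sqrt k)\mathbf M(T)$. Here $\gamma_k$ is Almgren's optimal isoperimetric constant [1]. In the isoperimetric inequality of [10], both constants are unspecified and may depend on $d$.

We work in the Lipschitz domains of [10] and make no claim for $C^0$ domains.

The positive results follow from a criterion that does not involve minimality. Define
$$U(Q)=\sup_{x\in\mathbb R^d}\int\frac{d\|Q\|(y)}{|x-y|}.$$

**Theorem 3.** Let $Q\in\mathrm I_m(K)$ with $\partial Q=T_1-T_0$ and $U(Q)<\infty$. Then $Q$ has a sweep such that, for every $k$-current $Y$ of finite mass and every $t$,
$$\mathbf M(Y+\partial Q_t)\le\mathbf M(Y)+\mathbf M(Y+\partial Q)+6000\sqrt m\,U(Q).\tag{1.2}$$

The choices $Y=0$, $Y=-\partial Q$ and $Y=T_0$ reduce (1.1) to an estimate $U(Q)\le C\,\mathbf M(\partial Q)$.

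Sections 2 and 3 prove Theorem 3. Sections 4 and 5 prove the estimate on $U(Q)$, and Section 6 gives the counterexample.

Building sweepouts by recursive subdivision is a known method for bounding widths; see [7]. So is the use of coverings and highly connected graphs to produce manifolds that are hard to cut; see [8, Appendix] and [9]. We use standard facts on currents and BV functions from [2, 6, 12]. One of them is boundary rectifiability: a rectifiable current whose boundary has finite mass is integral [6, 4.2.16].

## 2. Construction of the time function

Let $\mu=\|Q\|$, $M=\mathbf M(Q)$ and $U=U(Q)$. Let $\pi_x$ be the orthogonal projection onto the approximate tangent plane of $Q$ at $x$, and let $\nabla^Q$ be the tangential gradient.

For Lipschitz $f:\mathbb R^d\to\mathbb R$, let $\sigma_{f,s}$ be the mass measure of the slice $\langle Q,f,s\rangle$. If $P$ is Borel and $Q\llcorner P$ is integral, then for a.e. $s$
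$$\partial\big(Q\llcorner(P\cap\{f<s\})\big)=\big(\partial(Q\llcorner P)\big)\llcorner\{f<s\}+\langle Q,f,s\rangle\llcorner P.\tag{2.1}$$
For every Borel set $E$, the coarea formula gives
$$\int\sigma_{f,s}(E)\,ds=\int_E|\nabla^Qf|\,d\mu.\tag{2.2}$$

Call $f$ *transverse* if $\nabla^Qf\ne0$ $\mu$-a.e. In that case $f_\#\mu\ll\mathcal L^1$, by (2.2). By Fubini's theorem, $x\mapsto g\cdot x$ is transverse for a.e. $g$, and $x\mapsto|x-y|$ is transverse for a.e. $y$. Fix an orthonormal basis $e_1,\dots,e_d$ whose coordinate functions are all transverse.

### Step 1. Subdividing a piece

We construct a countable tree of *pieces*. A piece is a Borel set $P$ with $\mu(P)>0$ and $Q\llcorner P$ integral. It comes with a number $R_P\ge\operatorname{diam}P$ and a Borel set $L_P$ disjoint from $P$, which is the part swept before $P$. The root, of generation $0$, is $P_0=\operatorname{spt}Q$, with $R_{P_0}=R_0:=\operatorname{diam}P_0$ and $L_{P_0}=\emptyset$.

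For each piece, Step 2 will choose a transverse function $f=f_P$ and a number $\lambda_P>0$. Given these, let $G_P$ be the set of levels $s$ at which (2.1) holds and $\sigma_{f,s}(P)\le\lambda_P$. Put
$$\Gamma_P=\overline{G_P},\qquad Z_P=P\cap f^{-1}(\Gamma_P),\qquad L_P(s)=L_P\cup(P\cap\{f<s\}).$$
A *gap* is a component $(a,b)$ of $\mathbb R\setminus\Gamma_P$. By (2.2),
$$b-a\le\lambda_P^{-1}\int_P|\nabla^Qf|\,d\mu.\tag{2.3}$$

The children of $P$ are the sets $P'=P\cap\{a<f<b\}$ of positive measure, where $(a,b)$ is a gap. Set $L_{P'}=L_P(a)$. Up to $\mu$-null sets, $L_{P'}\cup P'=L_P(b)$, and $Z_P$ and the children partition $P$.

Fix a $k$-current $Y$ of finite mass and write $Y[E]=Y+\partial(Q\llcorner E)$.

**Claim.** Suppose a measure $\rho$ dominates both $\|Y[L_P]\|$ and $\|Y[L_P\cup P]\|$. Then for each $s\in\Gamma_P$ there is a measure $\eta_s$ of total mass at most $\lambda_P$ such that $\|Y[L_P(s)]\|\le\rho+\eta_s$.

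For $s\in G_P$, formula (2.1) gives
$$Y[L_P(s)]=Y[L_P]\llcorner\{f\ge s\}+Y[L_P\cup P]\llcorner\{f<s\}+\langle Q,f,s\rangle\llcorner P,$$
so we can take $\eta_s=\sigma_{f,s}\llcorner P$. The level sets of $f$ are $\mu$-null, so $s\mapsto Y[L_P(s)]$ is weakly continuous. For $s\in\Gamma_P$, take $s_j\in G_P$ tending to $s$, and let $\eta_s$ be a weak* subsequential limit of the $\eta_{s_j}$. This proves the claim.

At the root, the hypothesis of the claim holds with $\rho=\|Y\|+\|Y+\partial Q\|$. If it holds for $P$ with $\rho$, then it holds for the child with gap $(a,b)$ with $\rho+\eta_a+\eta_b$. Taking $Y=0$ shows that $\partial(Q\llcorner P')$ has finite mass. Hence $Q\llcorner P'$ is integral and the construction can continue.

By induction, if $P_0\supset\dots\supset P_n=P$ is a chain in the tree and $s\in\Gamma_P$, then
$$\mathbf M(Y[L_P(s)])\le\mathbf M(Y)+\mathbf M(Y+\partial Q)+2\sum_{j=0}^n\lambda_{P_j}.\tag{2.4}$$

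### Step 2. Choice of the cuts

If $P$ has even generation $n$, take
$$f_P(x)=e_i\cdot x\quad\text{with } i\equiv n/2\pmod d,\qquad\lambda_P=\frac U{(n+1)^2}.$$
Its children inherit the number $R_P$.

If $P$ has odd generation, write $V=\mu(P)$ and $R=R_P$, and take
$$\lambda_P=128\sqrt m\,V/R.$$
We choose $f_P$ so that every child $P'$ satisfies
$$\operatorname{diam}P'\le R/2\qquad\text{or}\qquad\mu(P')\le0.9\,V.\tag{2.5}$$
We then set $R_{P'}=R/2$ if the first alternative holds, and $R_{P'}=R$ otherwise.

*Case 1: some open ball $B(y,R/8)$ satisfies $\mu(P\cap B(y,R/8))>V/2$.* The set of such $y$ is open, so we can choose one for which $f_P(x)=|x-y|$ is transverse. By (2.3), each gap has length less than $R/8$. It therefore lies in $(-\infty,R/4)$ or in $(R/8,\infty)$. This gives (2.5).

*Case 2: there is no such ball.* Then the pairs $(x,y)\in P^2$ with $|x-y|<R/8$ have $\mu\otimes\mu$-measure at most $V^2/2$. Let $g$ be a standard Gaussian vector in $\mathbb R^d$, and put
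$$A(g)=(\mu\otimes\mu)\{(x,y)\in P^2:|g\cdot(x-y)|<R/16\},\qquad B(g)=\int_P|\pi_xg|\,d\mu.$$
If $|x-y|\ge R/8$, the event $|g\cdot(x-y)|<R/16$ has probability at most $1/\sqrt{2\pi}<0.4$. Hence $\mathbb EA\le0.7V^2$. Also $\mathbb EB\le\sqrt m\,V$.

Since $\frac{0.7}{0.81}+\frac18<1$, Markov's inequality gives a transverse $f_P(x)=g\cdot x$ with $A(g)\le0.81V^2$ and $B(g)\le8\sqrt m\,V$. By (2.3), the gaps have length at most $R/16$. Thus $\mu(P')^2\le A(g)$ for each child, which gives (2.5).

### Step 3. The cost of a chain

Let $P_0\supset\dots\supset P_n$ be a chain and pick $x\in P_n$. Fix $R=2^{-i}R_0$. The odd-generation pieces of the chain with $R_{P_j}=R$ lie in $\overline B(x,R)$. By (2.5), their masses decrease at least geometrically with ratio $0.9$. Therefore
$$\sum_{j\text{ odd}}\frac{\mu(P_j)}{R_{P_j}}\le10\sum_{i\ge0}\frac{\mu(\overline B(x,2^{-i}R_0))}{2^{-i}R_0}\le20\int\frac{d\mu(y)}{|x-y|}\le20U.$$
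It follows that
$$2\sum_{j=0}^n\lambda_{P_j}\le5120\sqrt m\,U+4U\le6000\sqrt m\,U.\tag{2.6}$$

### Step 4. The sets $Z_P$ cover $\mu$-almost everything

In this step only, constants may depend on $Q$ and $d$.

Every piece satisfies $\mu(P)\le UR_P$. Along a chain, either at least half of the odd steps halve $R_P$, or at least half multiply the mass by at most $0.9$. So pieces of generation $n$ have mass at most $Cq^n$ for some $q<1$.

By (2.3), the gaps at an even generation $n$ have length at most $C(n+1)^2q^n$. Each coordinate is used once in every $2d$ generations. Hence pieces of generation $n$ have diameter at most $Cq_1^n$ for some $q_1<1$.

Let $f(x)=e_1\cdot x$. For a.e. $s$, the measure $\sigma_{f,s}$ is finite and $k$-rectifiable, so it has finite $k$-density at almost all of its points. By (2.2) and transversality, for $\mu$-a.e. $x$ the level $s=f(x)$ has two properties:

* (2.1) holds at $s$ for each of the countably many pieces;
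* $\sigma_{f,s}(\overline B(x,r))\le c(x)r^k$ for all $r>0$, with $c(x)<\infty$.

Suppose such an $x$ lies in a piece $P_n$ of every generation. Since $k\ge1$, for large even $n$ with $f_{P_n}=f$ we have
$$\sigma_{f,s}(P_n)\le c(x)(Cq_1^n)^k\le U/(n+1)^2.$$
Then $x\in Z_{P_n}$, contradicting $x\in P_{n+1}$. So the disjoint sets $Z_P$ cover $\mu$-almost all of $\mathbb R^d$.

### Step 5. Definition of $\tau$

Put $h_P(s)=\mu(L_P(s))/M$ and $\tau_P=h_P\circ f_P$. Define $\tau=\tau_P$ on $Z_P$, and $\tau=0$ on the remaining null set.

The function $h_P$ is nondecreasing and absolutely continuous. Up to an additive constant, it is the distribution function of $f_P$ under $M^{-1}\mu\llcorner P$. Hence $\tau_P$ pushes $\mu\llcorner P$ forward to $M\mathcal L^1\llcorner I_P$, where $I_P=[h_P(-\infty),h_P(\infty)]$. For a child $P'$ with gap $(a,b)$ we have $I_{P'}=[h_P(a),h_P(b)]$. Both $\tau_P$ and $\tau_{P'}$ push $\mu\llcorner P'$ forward to $M\mathcal L^1\llcorner I_{P'}$.

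Start from $\tau_{P_0}$ and, one generation at a time, replace $\tau_P$ by $\tau_{P'}$ on each child. This never changes the distribution under $\mu$. By Step 4, the resulting functions converge a.e. to $\tau$. Thus
$$\tau_\#\mu=M\mathcal L^1\llcorner[0,1].\tag{2.7}$$

The intervals are nested, so $\tau\in I_P$ a.e. on $P$. A level $s\in\Gamma_P$ lies in no gap. Induction on the generation therefore gives $\tau\le h_P(s)$ a.e. on $L_P(s)$. Comparing measures by (2.7), we find
$$L_P(s)=\{\tau<h_P(s)\}\quad\text{up to a $\mu$-null set}.$$

By (2.4) and (2.6), inequality (1.2) holds at all times $t=h_P(s)$ with $s\in\Gamma_P$. These times include $\tau(x)$ for a.e. $x$, so they are dense in $[0,1]$. The map $t\mapsto Q_t$ is continuous in mass, and mass is weakly lower semicontinuous. Hence (1.2) holds for every $t$. In particular every $Q_t$ is integral.

We need one more property of $\tau$.

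**(D)** Up to a $\mu$-null set, $\mathbb R^d$ is covered by countably many Borel sets, on each of which $\tau$ agrees with a Lipschitz function whose tangential gradient is nonzero $\mu$-a.e. on that set.

Indeed, $h_P'>0$ almost everywhere with respect to $(f_P)_\#(\mu\llcorner P)$. Up to a Lebesgue null set, $\mathbb R$ is a countable union of compact sets on which $h_P$ and $h_P'$ agree with a $C^1$ function and its derivative. Since $f_P$ is transverse, the chain rule gives (D).

## 3. The trajectory and its velocity

We now complete the proof of Theorem 3. General lifting and advection theorems are proved in [3]; here a direct argument is available.

Consider the rectifiable $(m+1)$-current
$$W=([\![0,1]\!]\times Q)\llcorner\{(t,x):\tau(x)<t\}.$$
Write a test $m$-form as $\omega=\alpha_t+dt\wedge\beta_t$, where $\alpha_t,\beta_t$ are spatial forms. By Fubini's theorem,
$$\partial W(\omega)=\int_0^1Q_t(\partial_t\alpha_t-d\beta_t)\,dt
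=Q(\alpha_1)-\int\langle\vec Q(x),\alpha_{\tau(x)}(x)\rangle\,d\mu-\int_0^1\partial Q_t(\beta_t)\,dt.$$
By (1.2), $\partial W$ has finite mass, so it is integral. Hence
$$S=[\![0,1]\!]\times T_0+\delta_1\times Q-\partial W$$
is a trajectory from $T_0$ to $T_1$, and
$$S(\omega)=\int\langle\vec Q(x),\alpha_{\tau(x)}(x)\rangle\,d\mu+\int_0^1T_t(\beta_t)\,dt.\tag{3.1}$$

Let $\gamma=(\tau,\mathrm{id})_\#\mu$ and $\kappa=dt\otimes\|T_t\|$, and let $e_0$ be the time direction. Then (3.1) says
$$(\mathbf p\vec S)\|S\|=\vec Q\,\gamma,\qquad(\vec S-\mathbf p\vec S)\|S\|=(e_0\wedge\vec T_t)\,\kappa.$$
The first identity gives (S2). The second gives $S(t)=T_t$ for a.e. $t$. Together with (2.7) and (1.2), this proves (S1) and shows that $S$ is Lipschitz.

For (S3), note that $\gamma\le\|S\|$. By (D), $\gamma$ is carried by countably many Lipschitz graphs over the carrier of $Q$. At $\gamma$-a.e. point, the tangent plane of such a graph is not contained in $\{0\}\times\mathbb R^d$. Two $m$-rectifiable sets have the same approximate tangent planes $\mathcal H^m$-a.e. on their intersection. Thus $\vec S\ne\mathbf p\vec S$ $\gamma$-a.e., and so $\gamma\ll\kappa$. Consequently
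$$S=\Big(e_0\wedge\vec T_t+\frac{d\gamma}{d\kappa}\,\vec Q\Big)\kappa.$$

The $m$-vector in brackets is simple $\kappa$-a.e., because $S$ is rectifiable. It therefore equals $(e_0+b_t)\wedge\vec T_t$ for a unique spatial vector $b_t$ orthogonal to the plane of $\vec T_t$. Then $|b_t|=d\gamma/d\kappa$, so (2.7) gives $\int|b_t|\,d\|T_t\|=M$ for a.e. $t$.

Finally, test $\partial S$ with $\varphi(t)\beta(x)$, where $\varphi\in C_c^\infty(0,1)$ and $\beta$ is a $k$-form. This gives
$$\int_0^1\Big(\varphi'(t)\,T_t(\beta)+\varphi(t)\,(b_t\wedge T_t)(d\beta)\Big)dt=0,$$
which is the transport equation. ∎

## 4. Proof of Theorem 1

The set $K$ is a Lipschitz neighbourhood retract [10, Section 2.3]. Fix $r_0>0$ and a Lipschitz retraction $\Pi$ from $N=\{\operatorname{dist}(\cdot,K)\le r_0\}$ onto $K$. We first record two standard lemmas, with proofs.

**Lemma 4.** For $Q\in \mathrm I_m(K)$, we have $\mathbb F(\partial Q)\le C(\Omega,k)\,\mathbf M(\partial Q)$.

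*Proof.* Apply the deformation theorem [6, 4.2.9] with a small grid size depending only on $r_0$ and the dimensions. It gives $\partial Q=\partial P+\partial R$. Here $P$ is an integer $m$-chain in a fixed finite cubical complex $\mathcal X\subset N$, $R\in\mathrm I_m(N)$, and $\mathbf M(\partial P)+\mathbf M(R)\le C\,\mathbf M(\partial Q)$.

The group of integer $k$-boundaries of $\mathcal X$ is a lattice in a finite-dimensional space. Choosing fillings for a basis gives a linear, hence bounded, right inverse of $\partial$ on this group. So $\partial P=\partial P'$ for an integer chain $P'$ in $\mathcal X$ with $\mathbf M(P')\le C\,\mathbf M(\partial P)$. The current $\Pi_*(P'+R)$ is the required filling. ∎

**Lemma 5.** There are a smooth compactly supported vector field $V$ and $\varepsilon_0>0$ such that $x+\varepsilon(V(x)+v)\in K$ whenever $x\in K$, $|v|\le1$ and $0\le\varepsilon\le\varepsilon_0$.

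*Proof.* Locally, a constant vector $w$ has this property. Near an interior point take $w=0$. Where $K$ is the epigraph of an $L$-Lipschitz function in the direction $e$, take $w=(1+L)e$.

Cover $K$ by finitely many balls $B_i$ such that a constant vector $w_i$ works on $2B_i$. Let $V=\sum\varphi_iw_i$, where $(\varphi_i)$ is a partition of unity on $K$ subordinate to $(B_i)$. Starting at $x$, perform the translations $\varepsilon\varphi_i(x)(w_i+v)$ one after another. For uniformly small $\varepsilon$, each nonzero translation starts in $K\cap2B_i$ and hence ends in $K$. ∎

**Proposition 6.** If $Q$ minimizes mass in $\mathrm I_m(K)$ for its boundary, then $U(Q)\le C(\Omega,k)\,\mathbf M(\partial Q)$. If $K$ is convex, then $U(Q)\le\mathbf M(\partial Q)/k$.

*Proof.* Let $X$ be a smooth vector field such that $H(\varepsilon,x)=x+\varepsilon X(x)$ lies in $K$ for all $x\in K$ and all small $\varepsilon\ge0$. Then
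$$H(\varepsilon,\cdot)_*Q-H_*([\![0,\varepsilon]\!]\times\partial Q)$$
is a filling of $\partial Q$ in $K$. Comparing masses to first order in $\varepsilon$ gives
$$-\int\operatorname{div}_QX\,d\mu\le\sup_K|X|\;\mathbf M(\partial Q).\tag{4.1}$$

As in the proof of the monotonicity formula, we use a radial field. Fix $x_0$ and $\delta>0$. Put $w=(|x-x_0|^2+\delta^2)^{1/2}$ and $v=-(x-x_0)/w$. Then $|v|\le1$ and
$$-\operatorname{div}_Qv=\frac mw-\frac{|\pi_x(x-x_0)|^2}{w^3}\ge\frac kw .$$
By Lemma 5, we may take $X=V+v$ in (4.1). This gives
$$k\int\frac{d\mu}w\le(1+\sup|V|)\,\mathbf M(\partial Q)+m\operatorname{Lip}(V)\,\mathbf M(Q).$$
Let $\delta\to0$ and apply Lemma 4.

If $K$ is convex, we may assume $x_0\in K$, because projecting $x_0$ onto $K$ does not increase its distance to any point of $K$. Then $X=v$ is admissible in (4.1), which gives the second bound. ∎

Theorem 1 follows from Theorem 3 and Proposition 6, since $6000\sqrt{k+1}/k\le10^4/\sqrt k$. ∎

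## 5. Proof of Theorem 2(a)

By Theorem 3, it suffices to prove $U(Q)\le C\,\mathbf M(\partial Q)$.

If $k=d-1$, the constancy theorem shows that $Q$ is the only compactly supported filling of $\partial Q$ in $\mathbb R^d$. Proposition 6 then applies in a large ball.

Now let $k=d-2$, so $d\ge3$. We replace the first variation argument by a truncation argument in the style of De Giorgi. Constants depend only on $\Omega$ and $\Lambda$.

Extend $\psi$ by $\psi(x,\xi)=\Lambda\operatorname{Lip}(\Pi)^m|\xi|$ for $x\notin K$. Then $\Pi_*$ does not increase $\mathbf M_\psi$, so $Q$ is minimizing in $\mathrm I_m(N)$. We write $\mathbf M_\psi(\,\cdot\,;E)$ for the $\psi$-mass in a set $E$. It is subadditive in the current.

It suffices to bound the potential at points $x_0\in K$, since moving to a nearest point of $K$ costs at most a factor $2$. Fix such an $x_0$ and write $B_r=B(x_0,r)$. Let $Q'$ be the cone over $\partial Q$ with vertex $x_0$, and let $\nu=\|Q'\|$. Then
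$$\int\frac{d\nu}{|x-x_0|}\le\mathbf M(\partial Q)\int_0^1t^{k-1}\,dt=\frac{\mathbf M(\partial Q)}k.\tag{5.1}$$
The cycle $Q-Q'$ has codimension one. Hence $Q-Q'=\partial[\![u]\!]$ for some $u\in BV(\mathbb R^d;\mathbb Z)$, where $[\![u]\!]$ is the $d$-current with multiplicity $u$.

### A Caccioppoli inequality

For integers $c$ and $h\ge0$, let $w=u-\max\{c-h,\min\{u,c+h\}\}$. We claim that, for a.e. $r<r_0$,
$$|Dw|(B_r)\le C\Big(\int_{\partial B_r}|w|\,d\mathcal H^{d-1}+\nu(B_r)\Big).\tag{5.2}$$

Comparing $Q$ with $Q-\partial[\![w1_{B_r}]\!]$ gives
$$\mathbf M_\psi(Q'+\partial[\![u]\!];B_r)\le\mathbf M_\psi(Q'+\partial[\![u-w]\!];B_r)+C\int_{\partial B_r}|w|\,d\mathcal H^{d-1}.$$
Removing $Q'$ on both sides costs at most $C\nu(B_r)$. The coarea formula gives $|Du|=|Dw|+|D(u-w)|$. So $Dw$ and $D(u-w)$ point in the direction of $Du$, and
$$\mathbf M_\psi(\partial[\![u]\!];B_r)=\mathbf M_\psi(\partial[\![w]\!];B_r)+\mathbf M_\psi(\partial[\![u-w]\!];B_r).$$
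This proves (5.2).

### Decay

Fix $R\le r_0$ and put $E=\mu(B_R)+\nu(B_R)\ge|Du|(B_R)$. We may assume $E>0$. Let $c$ be an integer median of $u$ on $B_R$. By the Poincaré inequality,
$$\int_{B_R}|u-c|\le C_1RE.$$
For $\delta\in(0,1)$, set $H=C_1E/(\delta R^{d-1})$ and $h=\lfloor H\rfloor$. Since $u$ is integer valued, $\{w\ne0\}=\{|u-c|>H\}$. This set has volume at most $\delta R^d$ in $B_R$.

Let $y(r)=\int_{B_r}|w|$. Apply the Hölder and Sobolev inequalities to $w1_{B_r}$, and then (5.2). For a.e. $r<R$ we obtain
$$y(r)\le a\big(y'(r)+\nu(B_R)\big),\qquad a=C_2\delta^{1/d}R.$$
So $e^{-r/a}\big(y(r)-a\nu(B_R)\big)$ is nondecreasing. Since $y(R)\le C_1RE$, this gives
$$y(R/2)\le CR\big(e^{-R/(2a)}E+\nu(B_R)\big).$$

For $\theta\le1/4$ we have $\int_{B_{2\theta R}}|u-c|\le CH(\theta R)^d+y(R/2)$. Now use (5.2) with $h=0$, averaged over $r\in(\theta R,2\theta R)$, together with $\mu\le|Du|+\nu$. The result is
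$$\mu(B_{\theta R})\le C\Big(\frac{\theta^{d-1}}\delta+\frac1\theta\exp\Big(-\frac1{2C_2\delta^{1/d}}\Big)\Big)E+\frac C\theta\,\nu(B_R).$$
Take $\delta=\theta^{1/2}$. Since $d\ge3$, the coefficient of $E$ is $o(\theta)$ as $\theta\to0$. So we can fix $\theta$ such that
$$\mu(B_{\theta R})\le\frac\theta2\,\mu(B_R)+C\nu(B_R)\qquad\text{for all }R\le r_0.$$

### Summation

Let $r_j=\theta^jr_0$ and $a_j=\mu(B_{r_j})/r_j$. Then $a_{j+1}\le a_j/2+C\nu(B_{r_j})/r_j$. Summing and using (5.1), we get
$$\int\frac{d\mu}{|x-x_0|}\le\frac{\mathbf M(Q)}{r_0}+\frac1\theta\sum_ja_j\le C\big(\mathbf M(Q)+\mathbf M(\partial Q)\big).$$
Finally, $\mathbf M(Q)\le\Lambda^2\,\mathbb F(\partial Q)\le C\,\mathbf M(\partial Q)$ by Lemma 4. ∎

## 6. Proof of Theorem 2(b)

We build a calibrated current from a many-sheeted *cap*, which is hard to cut in half, and a chain of *necks*, which makes the boundary small.

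Assume $d=m+2$. For larger $d$, carry out the construction in an $(m+2)$-dimensional affine subspace meeting $\Omega$, and pull the forms back by orthogonal projection.

Write points as $(z_1,z_2,y)\in\mathbb C\times\mathbb C\times\mathbb R^{m-2}$. Let $B$ be the open unit ball of $\mathbb R^d$ and $D$ the open unit ball of $\mathbb C\times\mathbb R^{m-2}$. Let $\Sigma$ be the cycle $\partial[\![D]\!]$, placed in $\{z_2=0\}$. Fix
$$2^{1/m}<\rho<2^{m/(m^2-1)},\qquad\beta=2^{-1/m}\rho>1,$$
and define
$$\alpha=\tfrac12\operatorname{Im}(\bar z_1dz_1+\bar z_2dz_2)\wedge dy_1\wedge\dots\wedge dy_{m-2},\qquad L(z_1,z_2,y)=\beta(\sqrt2z_2,\sqrt2z_1,y).$$
The $m$-form $d\alpha$ is constant, and $L^*\alpha=\rho^m\alpha$.

### Step 1. The neck

On the shell $1\le|(z,y)|\le\beta$ in $\mathbb C\times\mathbb R^{m-2}$, put $s=\frac\pi2\log_\beta|(z,y)|$ and
$$\Phi(z,y)=\Big(\cos s\,\frac{z^2}{|z|},\ \sqrt2\,\sin s\;z,\ y\Big).$$
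This map is Lipschitz. Let $A$ be the pushforward of the oriented shell. On the inner sphere, $\Phi$ is a map of degree two onto $\Sigma$. On the outer sphere, $\Phi(\beta z,\beta y)=L(z,0,y)$. Hence
$$\partial A=L_*\Sigma-2\Sigma.$$

With $\vartheta=\arg z$, we have $\Phi^*\alpha=|z|^2d\vartheta\wedge dy_1\wedge\dots\wedge dy_{m-2}$. Thus $\Phi^*d\alpha$ is twice the volume form.

On the part of the open shell where $z\ne0$, the map $\Phi$ is a smooth embedding: the ratio $|z_2|/|z_1|$ determines $s$, and then $z_2$ determines $z$. The image $A^\circ$ is connected, relatively open in $\operatorname{spt}A$, and of full $\mathcal H^m$-measure in it. Direct computation gives $|\Phi|>1$ and $|L^{-1}\Phi|<1$ there, so $A^\circ\subset L(B)\setminus\overline B$. Since $\Phi$ is Lipschitz, $\langle\vec A,d\alpha\rangle\ge c>0$ a.e.

### Step 2. The cap

Let $q=m+1$ and fix distinct $a_1,\dots,a_q\in(-1,1)$. For $j\ge1$, put $\ell=2^j$ and $n=qj$. From now on, constants $c,C$ are independent of $j$.

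Let $D^*=\{(z,y)\in D:z\notin\{a_1,\dots,a_q\}\}$ and
$$X=\{(z,y,w)\in D^*\times\mathbb C^q:\ w_i^\ell=z-a_i\text{ for all }i\}.$$
This is a connected covering of $D^*$ with $\ell^q=2^n$ sheets and deck group $G=(\mathbb Z/\ell)^q$. A loop around $a_i$ acts as the $i$-th generator $g_i$. Give $X$ the pulled-back flat metric and orientation. Define $F=(z,\phi,y):X\to\mathbb R^d$ by
$$\phi=(1-|z|^2-|y|^2)\Big(\frac1{10}+\varepsilon\prod_i(z-a_i)\sum_iw_i\Big).$$

Choose $\varepsilon>0$ so small that all local branches of $\phi$ have slope at most $1/2$, and the second factor has modulus between $1/20$ and $1/5$. Then $F(X)\subset\{1/30\le|x|<1\}$. Moreover, $F^*d\alpha$ is $1+\det D_z\phi\ge3/4$ times the volume form.

Let $P=F_*[\![X]\!]$. Over each half-ball $D^\pm=D\cap\{\pm\operatorname{Im}z>0\}$, this current is a sum of $2^n$ Lipschitz graphs. Their boundaries over $\{\operatorname{Im}z=0\}$ cancel, and $\phi$ vanishes over $\partial D$. So $P$ is integral and $\partial P=2^n\Sigma$.

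Two sheets can meet only where $\sum_i(1-\zeta_i)w_i=0$ for some $\ell$-th roots of unity $\zeta_i$, not all equal to $1$. This function is not identically zero on the irreducible curve $\{w_i^\ell=z-a_i\}$, because it changes under $g_i$ whenever $\zeta_i\neq1$. So it has finitely many zeros.

Removing finitely many values of $z$ therefore leaves a connected open set $X^\circ\subset X$ on which $F$ is an embedding. Its image is relatively open in $\operatorname{spt}P$ and of full $\mathcal H^m$-measure in it. Also $\langle\vec P,d\alpha\rangle\ge c$ a.e.

**Lemma 7.** If $E\subset X^\circ$ has between one third and two thirds of the volume of $X$, then its perimeter in $X^\circ$ is at least $c\,2^{mj}$.

*Proof.* The set $X\setminus X^\circ$ is closed and $\mathcal H^{m-1}$-null, so we may compute the perimeter in $X$. Let $v=1_E$.

Cover $D^*$ by the convex sets $D^+$, $D^-$, and the $q+1$ open parts into which the hyperplanes $\{\operatorname{Re}z=a_i\}$ cut $D$. Call the connected lifts of these sets to $X$ *cells*. The Poincaré inequality holds on every cell with a uniform constant. Hence the means of $v$ on two overlapping cells differ by at most $C$ times its variation on their union.

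Let $v_g$, $g\in G$, be the means of $v$ on the lifts of $D^+$. Going around $a_i$ joins the lifts $g$ and $g+g_i$ by a chain of five cells. These chains can be chosen $G$-equivariantly, so
$$\sum_{g,i}|v_{g+g_i}-v_g|\le C|Dv|(X).$$
Every $g'\in G$ is a sum of generators, each used fewer than $\ell$ times. Hence $\sum_g|v_{g+g'}-v_g|\le C\ell|Dv|(X)$. Averaging over $g'$ gives $\sum_g|v_g-\bar v|\le C\ell|Dv|(X)$, where $\bar v$ is the average of the $v_g$.

Every cell is joined to a lift of $D^+$ in at most two steps, again equivariantly. Therefore
$$\int_X|v-\bar v|\le C\ell\,|Dv|(X).$$
The left side is at least one third of the volume of $X$. So $|Dv|(X)\ge c\,\ell^{q-1}=c\,2^{mj}$. ∎

### Step 3. Assembly

Set
$$R_j=P+\sum_{i=0}^{n-1}2^{n-1-i}L^i_*A.$$
The boundaries telescope, giving $\partial R_j=L_*^n\Sigma$. The manifolds $F(X^\circ)$ and $L^i(A^\circ)$ lie in the disjoint open regions $B$ and $L^{i+1}(B)\setminus L^i(\overline B)$.

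We claim that
$$\text{no nonzero integral $m$-cycle is supported in }\operatorname{spt}R_j.\tag{6.1}$$
By the constancy theorem, such a cycle has the form $pP+\sum_ip_iL^i_*A$ with integer coefficients. The spheres $L^i_*\Sigma$ have disjoint supports. Vanishing of the boundary therefore forces $p_{n-1}=0$, $p_{i-1}=2p_i$ and $2^np=2p_0$. So all coefficients vanish.

Next we conjugate $L$ to a similarity. Write $L=J\Delta$, where $J$ exchanges $z_1$ and $z_2$, and $\Delta$ is diagonal with entries greater than $1$. Define a diffeomorphism $h$ of $\mathbb R^d\setminus\{0\}$ by
$$h(\Delta^tx)=\rho^tx\qquad(|x|=1,\ t\in\mathbb R).$$
Then $h\circ L=\rho J\circ h$. Hence $\tilde\alpha=(h^{-1})^*\alpha$ satisfies $(\rho J)^*\tilde\alpha=\rho^m\tilde\alpha$. This gives $|\tilde\alpha(x)|\le C|x|$ and $|d\tilde\alpha|\le C$.

The current $\tilde R_j=h_*R_j$ consists of $h_*P$ and positive multiples of the similar copies $(\rho J)^i_*h_*A$. The currents $P$ and $A$ lie in a fixed compact subset of $\mathbb R^d\setminus\{0\}$. So $d\tilde\alpha$ is at least $c_0>0$ on almost every oriented unit tangent plane of $\tilde R_j$, with $c_0$ independent of $j$. Furthermore,
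$$\operatorname{spt}\tilde R_j\subset\{c\le|x|\le\rho^n\},\qquad \mathbf M(\partial\tilde R_j)=\rho^{nk}\mathbf M(\Sigma),\qquad\mathbf M(\tilde R_j)\le c_0^{-1}\,\partial\tilde R_j(\tilde\alpha)\le C\rho^{nm}.$$
Since $|\tilde\alpha(x)|\le C|x|$, we can cut $\tilde\alpha$ off to a smooth form $\tilde\alpha_j$, compactly supported in $B(0,2\rho^n)\setminus\{0\}$, that equals $\tilde\alpha$ near $\operatorname{spt}\tilde R_j$ and satisfies $|d\tilde\alpha_j|\le C$.

Let $r_j=r_*/j^2$ with $r_*>0$ small. Choose disjoint closed balls of radii $2r_j$ in $\Omega$ that accumulate at a single point $x_*\in\Omega$ outside all of them. Scale $\tilde R_j$ by $r_j\rho^{-n}$ and translate it to the centre of the $j$-th ball; call the result $Q^j$. Transport $\tilde\alpha_j$ in the same way and multiply it by $(r_j\rho^{-n})^m$; call the result $\alpha_j$. This preserves both bounds on its differential.

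Define
$$Q=\sum_jQ^j,\qquad\omega=\sum_jd\alpha_j,\qquad T_0=0,\qquad T_1=\partial Q,$$
$$\psi(x,\xi)=\big(1+\operatorname{dist}(x,\operatorname{spt}Q)\big)\max\{|\langle\xi,\omega(x)\rangle|,\ c_0|\xi|\}.$$
The current $Q$ is integral, because $\sum_j(r_j^k+r_j^m)<\infty$. The form $\omega$ is bounded, is smooth away from $x_*$, and vanishes at $x_*$. So $\psi$ is lower semicontinuous and is a dissipation potential.

If $k=1$, then $h$ is the identity and we can use the constant form $\omega=d\alpha$ instead. This makes $\psi$ Lipschitz in $x$.

Every filling $Q'$ of $\partial Q$ satisfies $\mathbf M_\psi(Q')\ge Q'(\omega)=Q(\omega)=\mathbf M_\psi(Q)$. Thus $\mathbb F_\psi(\partial Q)=\mathbf M_\psi(Q)$. In the same way, every trajectory $S$ from $0$ to $\partial Q$ satisfies
$$\operatorname{Var}_\psi(S)\ge\mathbf M_\psi(Q)+c_0\int\operatorname{dist}(x,\operatorname{spt}Q)\,|\mathbf p\vec S|\,d\|S\|.\tag{6.2}$$

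### Step 4. The infimum equals $\mathbf M_\psi(Q)$

Each cap is a finite sum of Lipschitz graphs. The preimage under $\Phi$ of a ball of radius $r$ lies in two balls of radius $Cr$. Indeed, $|z|^2=|z_1|^2+|z_2|^2/2$, and the larger of $z_1,z_2$ determines $\arg z$ modulo $\pi$. Hence each $\|Q^j\|$ has bounded $m$-dimensional density ratios. Since $m\ge2$, we get $U(Q^j)<\infty$.

Sweep $Q^1+\dots+Q^j$ using Theorem 3. Then continue from its boundary to $\partial Q$ using Theorem 1. The concatenation is a Lipschitz trajectory with dissipation at most
$$\mathbf M_\psi(Q)+\Lambda\sum_{i>j}\mathbf M(Q^i).$$
This tends to $\mathbf M_\psi(Q)$ as $j\to\infty$.

### Step 5. The infimum is not attained

Suppose $S$ is a Lipschitz trajectory with $\operatorname{Var}_\psi(S)=\mathbf M_\psi(Q)$. Put
$$W_t=\mathbf p_*\big(S\llcorner([0,t)\times\mathbb R^d)\big).$$
These rectifiable currents depend continuously on $t$ in mass. By (6.2), they are supported in $\operatorname{spt}Q$. We have $W_0=0$, $\partial W_1=\partial Q$, and $\partial W_t=S(t)$ for a.e. $t$. Applying (6.1) in each ball gives $W_1=Q$.

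Fix $j$. Let $u_t:X^\circ\to\mathbb Z$ be the signed multiplicity of $W_t$ on the cap of $Q^j$. It varies continuously in $L^1$ from $u_0=0$ to $u_1=1$. Since $u_t$ is integer valued, the volume of $E_t=\{u_t\ge1\}$ is also continuous. So on a nonempty open interval of times, $E_t$ satisfies the hypothesis of Lemma 7.

By the coarea formula, the perimeter of $E_t$ is at most the variation of $u_t$. The map $h\circ F$ is locally bi-Lipschitz with constants independent of $j$. Since $nk=(m^2-1)j$, for a.e. $t$ in that interval
$$\mathbf M(S(t))\ge c\,(r_j\rho^{-n})^k\,2^{mj}=c\,r_*^k\,j^{-2k}\Big(\frac{2^m}{\rho^{m^2-1}}\Big)^j.$$
By the choice of $\rho$, the right side tends to infinity with $j$. Thus $\operatorname{ess\,sup}_t\mathbf M(S(t))=\infty$, contradicting the definition of a Lipschitz trajectory. ∎
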